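\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nb}[1]{\|#1\|_{(\beta)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{method*}{Method}

\begin{document}
\title{Sharp Convergence Bounds for the Sampling Kaczmarz-Motzkin Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every feasible system of $m$ linear inequalities and every sample size $\beta$, we determine up to an absolute constant the worst-case number of projections that the Sampling Kaczmarz-Motzkin method needs to halve its distance to the feasible region. For nondegenerate systems, the constant $mL_2^2$ in the rate of De Loera, Haddock and Needell becomes $\frac m\beta L_2^2+L_\infty^2$, where $L_2$ and $L_\infty$ are the Hoffman constants. For full-dimensional regions we also prove a linear rate that does not deteriorate as the projection parameter tends to $2$, and we bound the number of reflections needed to reach an exactly feasible point.
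\end{abstract}

\section{Introduction}

We study iterated-projection methods for a feasible system $Ax\le b$, where $A$ is an $m\times n$ matrix with $m\ge2$. Throughout, the rows $a_1,\dots,a_m$ have Euclidean norm one, $P$ is the nonempty polyhedron of solutions, and $\mathcal P$ is the projection onto $P$. We write $r(x)=(Ax-b)^+$ for the residual and $s(x)=b-Ax$ for the slack. The \emph{Hoffman constants} \cite{hoffman} of the system are the smallest numbers $L_2$ and $L_\infty$ such that
$$d(x,P)\le L_2\|r(x)\|_2\quad\text{and}\quad d(x,P)\le L_\infty\|r(x)\|_\infty\qquad\text{for all }x\in\R^n.$$
We first recall the algorithm and what is known about it.

{\bfseries The SKM method.} Motzkin's method \cite{agmon,ms} always projects toward the most violated constraint. The randomized Kaczmarz method \cite{sv,ll} uses a random one. De Loera, Haddock and Needell \cite{dhn} joined the two in the \emph{Sampling Kaczmarz-Motzkin} (SKM) method.

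\begin{method*}[SKM method \cite{dhn}]
Fix $x_0\in\R^n$, a sample size $1\le\beta\le m$ and a projection parameter $0<\lambda\le2$. For $k=0,1,2,\dots$:
\begin{enumerate}
\item Draw a uniformly random $\beta$-element set $\tau_k\subseteq[m]$, independently of the past.
\item Let $t_k\in\tau_k$ maximize $r_i(x_k)$, taking the smallest index in case of a tie.
\item Set $x_{k+1}=x_k-\lambda\, r_{t_k}(x_k)\,a_{t_k}$.
\end{enumerate}
\end{method*}

We abbreviate $d_k=d(x_k,P)$. The main theorem of \cite{dhn} is the following.

\begin{proposition}[\cite{dhn}]\label{prop:old}
Let $V_k$ be the larger of $m-\beta+1$ and the number of constraints violated at $x_k$. Then
$$\E[d_{k+1}^2\mid x_k]\le\Big(1-\frac{2\lambda-\lambda^2}{V_kL_2^2}\Big)d_k^2,\qquad\text{and hence}\qquad \E[d_k^2]\le\Big(1-\frac{2\lambda-\lambda^2}{mL_2^2}\Big)^kd_0^2 .$$
\end{proposition}

For $\beta\le m/2$ this guarantee is within a factor two of the one for $\beta=1$, and it is empty for $\lambda=2$. Yet the experiments in \cite{dhn} show large gains from sampling, and on correlated systems they find $\lambda=2$ to be the best choice.

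{\bfseries The role of the sample size.} Wang, Chen, Liu and Gu \cite[Lemma 2]{wang} observed that the most violated constraint is sampled with probability $\beta/m$. This allows $\frac m\beta L_\infty^2$ in place of $mL_2^2$, which gains a factor $\beta$ but loses $L_\infty^2/L_2^2$. For systems of equations, Haddock and Ma \cite{hm} improved the one-step rate by a factor $\beta/\gamma_k$, where the dynamic range $\gamma_k\in[1,\beta]$ depends on the current residual. Morshed, Islam and Noor-E-Alam \cite{min,mn} analyzed momentum and accelerated variants through the expected squared maximum of the sampled residuals. For SKM itself, \cite{min} recovers the constant $mL_2^2$. Renegar and Zhou \cite{rz} proved a nearly linear gain in the sample size, assuming that a fixed proportion of the constraints is substantially violated at every infeasible point. Other work changes the algorithm, by averaging projections \cite{nrp} or by sampling from a predicted active set \cite{atskm}. To our knowledge, the best constant known for SKM in terms of the Hoffman constants alone is
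\begin{equation}\label{eq:known}
\min\Big\{mL_2^2,\ \frac m\beta L_\infty^2\Big\}.
\end{equation}

{\bfseries The role of the projection parameter.} Motzkin and Schoenberg \cite{ms} proved that their method terminates when $\lambda=2$ and $P$ is full-dimensional. Goffin \cite{goffin} extended this to an interval of values of $\lambda$ near $2$, and he showed that the number of steps need not be polynomial in the encoding length \cite{goffin2}. The perceptron algorithm and Polyak's random method \cite{polyak} obtain finite termination with other step lengths. We know of no rate for SKM that stays bounded away from $1$ as $\lambda\to2$, and of no bound on its number of reflections that is polynomial in $m$ and a condition number.

\subsection{Our contribution: the dependence on $\beta$ and $\lambda$}

For $z\in P$, let $I(z)$ be the set of constraints active at $z$. A \emph{multiplier} of $v\in\R^n$ at $z$ is a vector $y\in\R^m_+$ with $\supp y\subseteq I(z)$ and $A^Ty=v$. The vectors that have a multiplier at $z$ form the normal cone $N(z)$. We measure multipliers in the norm
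$$\nb{y}^2=\omega\, m\|y\|_2^2+(1-\omega)\|y\|_1^2,\qquad\text{where }\ \omega=\frac{m-\beta}{\beta(m-1)}\in\Big[0,\frac1\beta\Big].$$
Let $\kappa_\beta$ be the smallest number such that, for all $z\in P$, every $v\in N(z)$ has a multiplier at $z$ with $\nb{y}^2\le\kappa_\beta\|v\|^2$.

We also use constants that do not depend on $b$. Call $y\in\R^m_+$ \emph{basic} if the rows indexed by its support are linearly independent. With maxima over nonzero basic $y$, put
$$H_2=\max\frac{\|y\|_2}{\|A^Ty\|},\qquad H_\infty=\max\frac{\|y\|_1}{\|A^Ty\|},\qquad \bar\kappa_\beta=\max\frac{\nb{y}^2}{\|A^Ty\|^2}.$$
The first two are the classical Hoffman constants of the matrix $A$, valid for all right-hand sides \cite{ghr,pvz}.

The system is \emph{nondegenerate} if the rows active at each point of $P$ are linearly independent. For fixed $A$, this holds for every feasible $b$ outside finitely many hyperplanes. Our first main result is the following.

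\begin{theorem}\label{thm:upper}
For every feasible system, the SKM iterates satisfy
$$\E[d_k^2]\le\Big(1-\frac{2\lambda-\lambda^2}{\kappa_\beta}\Big)^kd_0^2 .$$
The constant $\kappa_\beta$ obeys the following bounds.
\begin{enumerate}[(i)]
\item For every system, $\max\{\frac m\beta L_2^2,\,L_\infty^2\}\le\kappa_\beta\le\min\{mL_2^2,\,\frac m\beta L_\infty^2\}$.
\item For every nondegenerate system,
$$\kappa_\beta\le\omega\,mL_2^2+(1-\omega)L_\infty^2\le\frac m\beta L_2^2+L_\infty^2\le\Big(\frac m\beta+n\Big)L_2^2 .$$
\item For every system, $\kappa_\beta\le\bar\kappa_\beta\le\frac m\beta H_2^2+H_\infty^2\le(\frac m\beta+n)H_2^2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:} By (i), $\kappa_\beta$ never exceeds \eqref{eq:known}, and it equals the randomized Kaczmarz constant $mL_2^2$ at $\beta=1$ and Agmon's constant $L_\infty^2$ at $\beta=m$. By (ii), for nondegenerate systems it lies within a factor two of the \emph{lower} end of the range in (i). Sampling then gains a factor of at least $\beta/2$ for all $\beta\le m/n$, starting from the first iteration. For generic polyhedra and $\beta\le m-n$, \cite[Proposition 3]{dhn} gives the constant $(m-\beta+1)L_2^2$ after an unspecified number of iterations. The first bound in (ii) is never larger than this, since $\omega m+(1-\omega)n\le m-(1-\omega)\beta\le m-\beta+1$.

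\medskip
Our second result shows that $\kappa_\beta$ is the right constant for each individual system.

\begin{theorem}\label{thm:lower}
For every feasible system and every $\beta$, there are points $x_0\notin P$, arbitrarily close to $P$, such that for all $0<\lambda<2$ and all $k$,
$$\E[d_k]\ge\frac{1-\alpha}{1+\alpha}\,d_0,\qquad\text{where }\ \alpha=\frac{2\lambda k}{(2-\lambda)\kappa_\beta}.$$
Consequently, if $T_{1/2}$ is the least $k$ such that $\E[d_k]\le d_0/2$ for every starting point, then
$$\frac{(2-\lambda)\kappa_\beta}{6\lambda}\le T_{1/2}\le\Big\lceil\frac{\kappa_\beta\ln4}{\lambda(2-\lambda)}\Big\rceil .$$
In particular, $\kappa_\beta/6\le T_{1/2}\le3\kappa_\beta$ when $\lambda=1$.
\end{theorem}

These bounds separate as $\lambda\to2$. For full-dimensional $P$ we remove the factor $2-\lambda$ from the upper bound. Let $R\in(0,\infty]$ be the supremum of the radii of balls contained in $P$.

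\begin{theorem}\label{thm:over}
Let $P$ be full-dimensional and let $0<\lambda\le2$. With probability one the SKM iterates converge to a point $x_\infty\in P$, and
$$\E[d_k^2]\le\E\|x_k-x_\infty\|^2\le4\exp\Big(1-\frac k\Theta\Big)d_0^2,\qquad\text{where }\ \Theta=\frac8\lambda\bigg(\sqrt{\bar\kappa_\beta}+\sqrt{\frac m\beta}\,\frac{d_0}{2R}\bigg)^2 .$$
If the system is nondegenerate, there is a $\delta>0$, depending only on $A$ and $b$, such that for $d_0\le\delta$ the same bound holds with $\Theta=8\kappa_\beta/\lambda$.
\end{theorem}

Finally, \cite[Theorem 2]{dhn} bounds the time needed to find a certificate of feasibility for rational data. For $\lambda$ close to $2$ we bound the time needed to find a point of $P$ itself, for real data.

\begin{theorem}\label{thm:finite}
Let $P$ be full-dimensional, let $h=H_\infty+d_0/(2R)$, and suppose $2-1/h<\lambda\le2$. Put $\eta=(\lambda-2+1/h)/2$, and let $\Theta$ be given by the first formula of Theorem \ref{thm:over}. The first index $T$ with $x_T\in P$ satisfies
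$$\E[T]\le2m\,\Theta\ln(13/\eta).$$
In particular, if $Aw<0$ for some $w$ and $\lambda=2$, then for every $b$ and every $x_0$,
$$\E[T]\le8m\,\bar\kappa_\beta\ln(26H_\infty).$$
\end{theorem}

For $\beta=m$ the last bound says that the reflection method of Motzkin and Schoenberg stops within $8mH_\infty^2\ln(26H_\infty)$ steps. Section \ref{sec:ex} gives examples that test these statements, and Section \ref{sec:rem} applies them to the choice of $\beta$ and $\lambda$.

\section{Proof of Theorem \ref{thm:upper}}

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Put $\mu_k=r_{t_k}(x_k)$ and $\Delta_k=\lambda\mu_ke_{t_k}$, so that $x_{k+1}=x_k-A^T\Delta_k$. We start from the usual one-step identity. We keep the slack term, because we will later apply the identity at infeasible points $z$.

\begin{lemma}\label{lem:step}
For every $z\in\R^n$,
$$\|x_{k+1}-z\|^2=\|x_k-z\|^2-\lambda(2-\lambda)\mu_k^2-2s(z)^T\Delta_k .$$
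Hence $\|x_k-z\|$ is nonincreasing for each $z\in P$, and so is $d_k$.
\end{lemma}
\begin{proof}
There is nothing to prove if $\mu_k=0$. Otherwise $a_{t_k}^T(x_k-z)=\mu_k+s_{t_k}(z)$, and we expand $\|x_k-z-\lambda\mu_ka_{t_k}\|^2$. For $z\in P$ both subtracted terms are nonnegative.
\end{proof}

The next lemma is a form of the known duality for Hoffman constants (see \cite{ghr,pvz}). We prove the version that we need.

\begin{lemma}\label{lem:dual}
Let $|\cdot|$ be one of the norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\nb{\cdot}$. For $r\in\R^m_+$ put $|r|^*=\max\{y^Tr: y\ge0,\ |y|\le1\}$. For $L>0$ the following are equivalent:
\begin{enumerate}[(a)]
\item $d(x,P)\le L\,|r(x)|^*$ for all $x$;
\item for all $z\in P$, every $v\in N(z)$ has a multiplier at $z$ with $|y|\le L\|v\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (b). Let $z=\mathcal P(x)$, so that $x-z\in N(z)$, and take the multiplier $y$ of $x-z$ given by (b). Since $y$ is supported on $I(z)$,
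$$d(x,P)^2=y^TA(x-z)=y^T(Ax-b)\le y^Tr(x)\le L\,d(x,P)\,|r(x)|^* .$$

Assume (a), and suppose that a unit vector $v\in N(z)$ lies outside the compact convex set
$$\mathcal C=\{A^Ty: y\ge0,\ \supp y\subseteq I(z),\ |y|\le L\}.$$
Choose $u$ with $u^Tv>\max_{p\in\mathcal C}u^Tp$. Let $w_i=(a_i^Tu)^+$ for $i\in I(z)$, and $w_i=0$ otherwise. Setting coordinates to zero does not increase $|y|$, so the maximum defining $|w|^*$ is attained by a vector supported on $\supp w$. Thus $\max_{p\in\mathcal C}u^Tp\ge L|w|^*$. For small $\varepsilon>0$ we have $r(z+\varepsilon u)=\varepsilon w$. Also $d(z+\varepsilon u,P)\ge\varepsilon\,u^Tv$, because $v^T(p-z)\le0$ for all $p\in P$. Now (a) gives $u^Tv\le L|w|^*$, a contradiction.
\end{proof}

So the smallest $L$ in (b) is $L_2$ for the norm $\|\cdot\|_2$, it is $L_\infty$ for $\|\cdot\|_1$, and it is $\sqrt{\kappa_\beta}$ for $\nb{\cdot}$.

Let $\tau$ be a uniformly random $\beta$-subset of $[m]$. Given $r\in\R^m_+$, let $t\in\tau$ be the index chosen as in Step 2. Define a number $M(r)\ge 0$ and a vector $g(r)\in\R^m_+$ by
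$$M(r)^2=\E\Big[\max_{i\in\tau}r_i^2\Big],\qquad g_i(r)=r_i\,\Prob(t=i).$$
The key observation is that $M$ is, within a factor $\sqrt2$, the dual of our norm. The second moment computed in the proof is familiar from mini-batch coordinate descent \cite{rt}.

\begin{lemma}\label{lem:max}
For all $r,y\in\R^m_+$ we have $\nb{r}^*\le M(r)\le\sqrt{2-1/\beta}\;\nb{r}^*$, and
\begin{equation}\label{eq:norms}
\max\Big\{\frac m\beta\|y\|_2^2,\ \|y\|_1^2\Big\}\le\nb{y}^2\le\min\Big\{m\|y\|_2^2,\ \frac m\beta\|y\|_1^2\Big\}.
\end{equation}
\end{lemma}
\begin{proof}
Note that $1-\omega=\frac{m(\beta-1)}{\beta(m-1)}$ and $\omega m+1-\omega=\frac m\beta$. Together with $\|y\|_2^2\le\|y\|_1^2\le m\|y\|_2^2$, this gives \eqref{eq:norms}.

Let $S=\frac m\beta\sum_{i\in\tau}y_i$. A given index lies in $\tau$ with probability $\frac\beta m$, and a given pair does so with probability $\frac{\beta(\beta-1)}{m(m-1)}$. Therefore
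$$\E[S^2]=\frac m\beta\|y\|_2^2+(1-\omega)\big(\|y\|_1^2-\|y\|_2^2\big)=\nb{y}^2 .$$
By the Cauchy-Schwarz inequality,
$$y^Tr=\E\Big[\frac m\beta\sum_{i\in\tau}y_ir_i\Big]\le\E\Big[S\max_{i\in\tau}r_i\Big]\le\nb{y}\,M(r),$$
which proves $\nb{r}^*\le M(r)$.

For the other direction let $g=g(r)$. Then $g^Tr=M(r)^2$ and $\|g\|_1=\E[\max_{i\in\tau}r_i]\le M(r)$. Since $\Prob(t=i)\le\beta/m$, we also have $\|g\|_2^2\le\frac\beta mM(r)^2$. Hence
$$\nb{g}^2\le(\omega\beta+1-\omega)M(r)^2\le(2-1/\beta)M(r)^2,$$
and $M(r)^2=g^Tr\le\nb{g}\nb{r}^*$ finishes the proof.
\end{proof}

\begin{proof}(of Theorem \ref{thm:upper})
Lemmas \ref{lem:dual} and \ref{lem:max} give
\begin{equation}\label{eq:error}
d(x,P)^2\le\kappa_\beta\,M(r(x))^2\qquad\text{for all }x.
\end{equation}
Apply Lemma \ref{lem:step} with $z=\mathcal P(x_k)$ and average over $\tau_k$:
$$\E[d_{k+1}^2\mid x_k]\le d_k^2-(2\lambda-\lambda^2)M(r(x_k))^2\le\Big(1-\frac{2\lambda-\lambda^2}{\kappa_\beta}\Big)d_k^2 .$$
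The rate follows by induction.

Part (i) follows from \eqref{eq:norms} and the description of $L_2$, $L_\infty$ and $\kappa_\beta$ by multipliers. For (ii), each $v\in N(z)$ has exactly one multiplier $y$ at $z$. This one vector therefore satisfies both $\|y\|_2\le L_2\|v\|$ and $\|y\|_1\le L_\infty\|v\|$, which gives the first inequality. The second holds because $\omega\le1/\beta$. The third holds because $y$ has at most $n$ nonzero entries, so that $L_\infty^2\le nL_2^2$. For (iii), Carath\'eodory's theorem gives every $v\in N(z)$ a basic multiplier, so $\kappa_\beta\le\bar\kappa_\beta$. The remaining inequalities follow as in (ii).
\end{proof}

The proof of Proposition \ref{prop:old} is also a lower bound on $M(r(x_k))$. At any step one may therefore use the smaller of $\kappa_\beta$ and $V_kL_2^2$.

\subsection{Proof of Theorem \ref{thm:lower}}

A point at which one step makes little progress need not be slow for many steps, since the residual changes. We therefore follow the component of the iterates along one fixed normal direction.

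\begin{proof}(of Theorem \ref{thm:lower})
Lemma \ref{lem:dual}(a) fails for $\nb{\cdot}$ when $L^2=(1-\frac1{2\beta})\kappa_\beta$. By Lemma \ref{lem:max}, there is then an $x\notin P$ with $d(x,P)^2\ge\frac12\kappa_\beta M(r(x))^2$. Put $z=\mathcal P(x)$ and $v=(x-z)/d(x,P)$. Let $w_i=(a_i^Tv)^+$ for $i\in I(z)$, and $w_i=0$ otherwise. Then $w\le r(x)/d(x,P)$ entrywise, so $M(w)^2\le2/\kappa_\beta$.

Take $x_0=z+\varepsilon v$, where $\varepsilon>0$ and $\varepsilon\le s_i(z)$ for all $i\notin I(z)$. Then $d_0=\varepsilon$. All iterates stay within distance $\varepsilon$ of $z$, so no constraint outside $I(z)$ is ever violated. Hence
$$v^T(x_j-x_{j+1})=\lambda\mu_j\,a_{t_j}^Tv\le\lambda\mu_j\max_{i\in\tau_j}w_i .$$
Let $\phi=\E[v^T(x_k-z)]$, and note that $|\phi|\le\varepsilon$. Summing over $j<k$ and using the Cauchy-Schwarz inequality,
$$(\varepsilon-\phi)^2\le\lambda^2\,kM(w)^2\;\E\sum_{j<k}\mu_j^2 .$$
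By Lemma \ref{lem:step},
$$\lambda(2-\lambda)\,\E\sum_{j<k}\mu_j^2\le\varepsilon^2-\E\|x_k-z\|^2\le\varepsilon^2-\phi^2 .$$
Thus $(\varepsilon-\phi)^2\le\alpha(\varepsilon^2-\phi^2)$, which gives $\phi\ge\frac{1-\alpha}{1+\alpha}\varepsilon$. Since $v$ is a unit vector in $N(z)$, we have $d_k\ge v^T(x_k-z)$, and the first claim follows.

For this starting point, $\E[d_k]\le d_0/2$ forces $\alpha\ge1/3$, which is the lower bound on $T_{1/2}$. The upper bound follows from Theorem \ref{thm:upper} and $\E[d_k]^2\le\E[d_k^2]$. The last statement uses $\kappa_\beta\ge L_\infty^2\ge1$.
\end{proof}

The proof uses only that $t_k\in\tau_k$. So the lower bound holds for every rule that selects one constraint from the sample.

\section{Proof of Theorem \ref{thm:over}}

When $\lambda=2$, a step need not reduce $d_k$ at all, so we argue along the whole trajectory. In this section $P$ is full-dimensional. Define
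$$Y_k=\sum_{j\ge k}\Delta_j\in\R^m_+,$$
which records the total distance still to be traveled along each row.

If $p$ is the center of a ball of radius $R'>0$ inside $P$, then $s_i(p)\ge R'$ for all $i$. Lemma \ref{lem:step} then gives the deterministic bound $\|Y_0\|_1\le\|x_0-p\|^2/(2R')$. (This finite-length property is classical; compare \cite{ms,bb}.) So the iterates converge to a point $x_\infty$, with $A^TY_k=x_k-x_\infty$, and $\mu_k\to0$. With probability one each index $i$ is sampled infinitely often, and $r_i(x_k)\le\mu_k$ at those times. Hence $x_\infty\in P$ with probability one, and we work on this event.

Put $D_k=\|x_k-x_\infty\|$. By Lemma \ref{lem:step}, $D_k$ is nonincreasing and $\|x_\infty-\mathcal P(x_k)\|\le d_k$. Therefore
\begin{equation}\label{eq:dD}
d_k\le D_k\le2d_k .
\end{equation}

We first show that $Y_k$ controls all the remaining error.

\begin{lemma}\label{lem:select}
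For $r\in\R^m_+$, $g=g(r)$ and every $i$, we have $r_i\le\frac m\beta g_i+\|g\|_1$.
\end{lemma}
\begin{proof}
If $i\in\tau$, then either $t=i$ or $r_i\le\max_{j\in\tau\setminus\{i\}}r_j$. With the convention that an empty maximum is zero,
$$r_i\le r_i\,\Prob(t=i\mid i\in\tau)+\E\Big[\max_{j\in\tau\setminus\{i\}}r_j\ \Big|\ i\in\tau\Big].$$
The first term equals $\frac m\beta g_i$. The second is the expected maximum of $r$ over a uniform $(\beta-1)$-subset of $[m]\setminus\{i\}$. Such a subset can be obtained from an unconditioned sample $\tau$ by deleting $i$ if it is present, and a uniformly random element otherwise. So the second term is at most $\E[\max_{j\in\tau}r_j]=\|g\|_1$.
\end{proof}

\begin{lemma}\label{lem:master}
For every $k$ and all $0<\lambda\le2$,
$$\sum_{j\ge k}\E[D_j^2]\le\frac8\lambda\,\E\nb{Y_k}^2 .$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:step} with the possibly infeasible point $z=x_j$, and sum over all steps from $j$ on:
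$$D_j^2=-\lambda(2-\lambda)\sum_{l\ge j}\mu_l^2+2(Ax_j-b)^TY_j\le2\,r(x_j)^TY_j .$$
Consider the inner product $\langle u,y\rangle=\frac m\beta u^Ty+(\sum_iu_i)(\sum_iy_i)$ on $\R^m$, with norm $\|\cdot\|_\circ$. It is nonnegative on pairs of nonnegative vectors. Write $g^j=g(r(x_j))$. For $j\ge k$ we have $0\le Y_j\le Y_k$, so Lemma \ref{lem:select} gives
$$D_j^2\le2\langle g^j,Y_k\rangle .$$

The vector $Y_k$ depends on the future, so we cannot take conditional expectations term by term. Instead we use the standard $L^2$ comparison between an increasing process and its compensator. Fix $K>k$. Since $\E[\Delta_j\mid\tau_0,\dots,\tau_{j-1}]=\lambda g^j$, the sum $W=\sum_{k\le j<K}(\Delta_j-\lambda g^j)$ consists of bounded martingale differences. Thus
$$\E\|W\|_\circ^2=\sum_{k\le j<K}\E\|\Delta_j-\lambda g^j\|_\circ^2\le\sum_{k\le j<K}\E\|\Delta_j\|_\circ^2\le\E\|Y_k\|_\circ^2,$$
where the last step uses $\langle\Delta_j,\Delta_l\rangle\ge0$. It follows that
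$$\frac\lambda2\sum_{k\le j<K}\E[D_j^2]\le\E\Big\langle\sum_{k\le j<K}\Delta_j-W,\ Y_k\Big\rangle\le\E\|Y_k\|_\circ^2+\big(\E\|W\|_\circ^2\;\E\|Y_k\|_\circ^2\big)^{1/2}\le2\,\E\|Y_k\|_\circ^2 .$$
By \eqref{eq:norms}, $\|Y_k\|_\circ^2\le2\nb{Y_k}^2$. Now let $K\to\infty$.
\end{proof}

Next we bound $Y_k$ by the net displacement $D_k$.

\begin{lemma}\label{lem:Y}
For every $k$,
$$\nb{Y_k}\le\bigg(\sqrt{\bar\kappa_\beta}+\sqrt{\frac m\beta}\,\frac{d_0}{2R}\bigg)D_k\qquad\text{and}\qquad\|Y_k\|_1\le\Big(H_\infty+\frac{d_0}{2R}\Big)D_k .$$
\end{lemma}
\begin{proof}
The vector $Y_k$ lies in the pointed polyhedron $\{y\ge0:A^Ty=x_k-x_\infty\}$, whose vertices are basic. So $Y_k=y'+y''$, where $y'$ is a convex combination of vertices, $y''\ge0$ and $A^Ty''=0$. By convexity of norms, $\nb{y'}\le\sqrt{\bar\kappa_\beta}\,D_k$ and $\|y'\|_1\le H_\infty D_k$.

Since $A^Ty''=0$, the number $s(z)^Ty''=b^Ty''$ does not depend on $z$. We evaluate it at the center $p$ of a ball of radius $R'$ in $P$, and at $\mathcal P(x_k)$:
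$$R'\|y''\|_1\le s(p)^Ty''=s(\mathcal P(x_k))^Ty''\le s(\mathcal P(x_k))^TY_k\le\tfrac12d_k^2 .$$
The last step is Lemma \ref{lem:step} with $z=\mathcal P(x_k)$, summed over the steps from $k$ on. Letting $R'\to R$ and using $d_k^2\le d_0D_k$, we get $\|y''\|_1\le d_0D_k/(2R)$. Finally, $\nb{y''}\le\sqrt{m/\beta}\,\|y''\|_1$ by \eqref{eq:norms}.
\end{proof}

The last ingredient is a discrete form of a well-known integral inequality \cite[Theorem 8.1]{komornik}.

\begin{lemma}\label{lem:decay}
If $u_k\ge0$ is nonincreasing and $\sum_{j\ge k}u_j\le\Theta u_k$ for all $k$, then $u_k\le\exp(1-k/\Theta)\,u_0$.
\end{lemma}
\begin{proof}
Let $F(\xi)=\int_\xi^\infty u_{\lfloor\zeta\rfloor}\,d\zeta$. For almost every $\xi\ge0$ we have $F(\xi)\le\Theta u_{\lfloor\xi\rfloor}=-\Theta F'(\xi)$, so $F(\xi)\le\Theta u_0\exp(-\xi/\Theta)$. For $k\ge\Theta$, monotonicity gives $\Theta u_k\le F(k-\Theta)$, and the claim follows. For $k<\Theta$ it follows from $u_k\le u_0$.
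\end{proof}

\begin{proof}(of Theorem \ref{thm:over})
By Lemmas \ref{lem:master} and \ref{lem:Y}, the sequence $u_k=\E[D_k^2]$ satisfies the hypothesis of Lemma \ref{lem:decay}. With \eqref{eq:dD}, this proves the first claim.

Now let the system be nondegenerate. If an index set $J$ is contained in no active set, then the linear program $\min_{z\in P}\sum_{i\in J}s_i(z)$ attains its minimum, and the minimum is positive. Choose $\delta>0$ so that $m\delta$ is smaller than all of these finitely many minima. Then for each $z\in P$, the set $\{i:s_i(z)<\delta\}$ is contained in $I(z')$ for some $z'\in P$.

Suppose $d_0\le\delta$, and take $z=\mathcal P(x_0)$. All iterates stay within distance $\delta$ of $z$, so only constraints in $I(z')$ are ever violated. Hence $Y_k$ is the unique multiplier of $x_k-x_\infty$ at $z'$, and $\nb{Y_k}^2\le\kappa_\beta D_k^2$. Using this in place of Lemma \ref{lem:Y} gives $\Theta=8\kappa_\beta/\lambda$.
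\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

We show that each time the distance drops by a fixed factor, at least one more constraint is never used again. Counting phases in this way is an idea from Tardos's work on linear programming \cite{tardos}.

\begin{proof}(of Theorem \ref{thm:finite})
Suppose $x_k\notin P$. Then $D_k>0$ and $Y_k\ne0$. Let $i\in\supp Y_k$ have the largest slack $s_i(x_\infty)$. We sum Lemma \ref{lem:step} with $z=x_\infty$ over the steps $j\ge k$. Using $\mu_j\le d_j\le D_k$ and Lemma \ref{lem:Y}, we obtain
$$D_k^2=\lambda(2-\lambda)\sum_{j\ge k}\mu_j^2+2s(x_\infty)^TY_k\le hD_k\big((2-\lambda)D_k+2s_i(x_\infty)\big).$$
Hence $s_i(x_\infty)\ge\eta D_k$. Let $l\ge k$ be any index with $d_l\le\frac\eta2d_k$. By \eqref{eq:dD}, $D_l\le\eta D_k\le s_i(x_\infty)$, so every iterate from $x_l$ on satisfies constraint $i$. Thus $\supp Y_l$ is a proper subset of $\supp Y_k$.

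Define stopping times by $\sigma_0=0$ and $\sigma_{j+1}=\min\{l\ge\sigma_j:d_l\le\frac\eta2d_{\sigma_j}\}$. They are finite with probability one. If $x_{\sigma_m}$ were infeasible, the support would have shrunk $m$ times. This would give $Y_{\sigma_m}=0$ and $x_{\sigma_m}=x_\infty\in P$, a contradiction. So $T\le\sigma_m$.

We now apply Theorem \ref{thm:over} to the method restarted at $x_{\sigma_j}$. The same $\Theta$ is valid, because $d_{\sigma_j}\le d_0$. By Markov's inequality,
$$\E[\sigma_{j+1}-\sigma_j]\le\sum_{k\ge0}\min\Big\{1,\ \frac{16}{\eta^2}\exp\Big(1-\frac k\Theta\Big)\Big\}\le1+2\Theta\Big(1+\ln\frac4\eta\Big)\le2\Theta\ln\frac{13}\eta .$$
The middle step compares the sum with an integral and uses $\eta\le1/2$. The last step uses $\Theta\ge4$. Summing over $j<m$ proves the first claim.

If $Aw<0$, then $P$ contains arbitrarily large balls, so $R=\infty$. For $\lambda=2$ we then have $\Theta=4\bar\kappa_\beta$ and $\eta=1/(2H_\infty)$.
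\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The gain over earlier bounds}
Let $n\ge2$, $m=n^2$ and $\beta=n$. Take the $n$ constraints saying that each coordinate of $x$ is at most $0$. Add $m-n$ constraints saying that the first coordinate is at most $j$, for $j=1,\dots,m-n$. The system is nondegenerate, with $L_2=1$ and $L_\infty^2=n$. Both constants in \eqref{eq:known} equal $n^2$, and $V_kL_2^2\ge n^2-n+1$ at every step. Theorem \ref{thm:upper} gives $\kappa_\beta\le\bar\kappa_\beta\le2n$.

Each step changes only one coordinate. So from $x_0=(1,\dots,1)$ we have $d_k^2\ge(1-k/n)d_0^2$ for every $\lambda$. Since $R=\infty$, the order of $\Theta$ in Theorem \ref{thm:over} cannot be improved in general, even at $\lambda=2$.

\subsection{A degenerate system}
Theorem \ref{thm:upper}(ii) fails without its hypothesis. Let $n=2$, $\beta\ge2$, $m=2\beta^2+1$ and $b=0$. The rows are $u_0=(0,1)$ and $\beta^2$ copies of each of $u_\pm=(\pm\sqrt{1-1/\beta},\,1/\sqrt\beta)$.

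A unit vector $v\in N(0)$ is a nonnegative combination of $u_+$ and $u_-$ with coefficients summing to at most $\sqrt\beta$. Spreading these evenly over the copies gives a multiplier with $\|y\|_2^2\le1/\beta$. The same $v$ is also a nonnegative combination of $u_0$ and one of $u_\pm$. These two vectors form an acute angle, so this gives a multiplier with $\|y\|_1^2\le2$. At other boundary points the only unit normal is $u_+$ or $u_-$, and the same bounds hold. By Lemma \ref{lem:dual}, $\frac m\beta L_2^2+L_\infty^2<5$.

However, at $x=u_0$ we have $d(x,P)=1$ and $M(r(x))^2\le\frac1\beta+\frac\beta m\le\frac3{2\beta}$. So $\kappa_\beta\ge2\beta/3$ by \eqref{eq:error}.

\subsection{The number of reflections}
The factor $m$ in Theorem \ref{thm:finite} is necessary. Let $m=n=\beta$ and $\lambda=2$, and choose unit rows with $a_i^Ta_j=1/8$ for $i\ne j$. Then $A$ is invertible and $\|A^Ty\|^2\ge\|y\|_1^2/8$ for $y\ge0$, so $H_\infty^2\le8$. Choose $x_0$ so that entry $l$ of $Ax_0-b$ equals $2^{-l}+\frac14\sum_{1\le k<l}2^{-k}$.

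A reflection in a constraint with violation $\mu$ negates that entry and lowers every other entry by $\mu/4$. By induction, after $j-1$ steps the first $j-1$ entries are negative, and entry $l\ge j$ equals $\frac12(2^{-j}+2^{-l})$. The method thus reflects in the constraints $1,\dots,m$ in order, and $T=m$.

\section{Remarks about the selection of parameters}\label{sec:rem}

\subsection{Choice of $\beta$}
For a nondegenerate system and $\lambda=1$, Theorems \ref{thm:upper} and \ref{thm:lower} show that $T_{1/2}$ has order $\frac m\beta L_2^2+L_\infty^2$. It falls in proportion to $1/\beta$ until $\beta$ reaches $mL_2^2/L_\infty^2$, a threshold between $m/n$ and $m$. Beyond that it changes by at most a constant factor.

In \cite[Section 4.1]{dhn} an iteration is modeled as costing $C+cn\beta$, and the best $\beta$ is discussed heuristically. In that model one choice is nearly optimal for all systems at once.

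\begin{proposition}\label{prop:beta}
Suppose $\beta_0=C/(cn)$ is an integer in $[1,m]$. For every feasible system and every $\beta$,
$$(C+cn\beta_0)\,\kappa_{\beta_0}\le2\,(C+cn\beta)\,\kappa_\beta .$$
\end{proposition}
\begin{proof}
For fixed $y$, the quantity $\nb{y}^2=\|y\|_1^2+\omega(m\|y\|_2^2-\|y\|_1^2)$ is nonincreasing in $\beta$. The quantity $\beta\nb{y}^2=\frac m{m-1}\big((m-\beta)\|y\|_2^2+(\beta-1)\|y\|_1^2\big)$ is nondecreasing. The same is therefore true of $\kappa_\beta$ and $\beta\kappa_\beta$, respectively. Treating $\beta\le\beta_0$ and $\beta\ge\beta_0$ separately, we get $(\beta_0+\beta)\kappa_\beta\ge\beta_0\kappa_{\beta_0}$. Multiply by $2cn$.
\end{proof}

By Theorem \ref{thm:lower}, for $\lambda=1$ the choice $\beta_0$ minimizes the worst-case cost of halving the distance, up to an absolute constant. The proof also shows where the gain comes from. Since $\beta\kappa_\beta$ is nondecreasing, a larger sample saves iterations, but it does not lower the order of the worst-case number of rows read.

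\subsection{Choice of $\lambda$}
Near the feasible region of a nondegenerate system, Theorem \ref{thm:over} shows that $\lceil31\kappa_\beta/\lambda\rceil$ steps halve the expected distance, for every $\lambda\le2$. By Theorem \ref{thm:lower}, the choice $\lambda=1$ needs at least $\kappa_\beta/6$ steps in the worst case. So overshooting costs at most a constant factor there, and by Theorem \ref{thm:finite} enough of it yields exact termination.

Far from a thin polyhedron the picture changes. For the interval $|x|\le R$ in $\R$, each reflection lowers the distance by at most $2R$. Some dependence on $d_0/R$ in Theorems \ref{thm:over} and \ref{thm:finite} is therefore unavoidable. We do not claim that its exponent is optimal.

\subsection{Concluding remarks}
For $\lambda$ bounded away from $2$, the constant $\kappa_\beta$ determines the worst-case halving time of SKM on every feasible system. Theorem \ref{thm:lower} concerns reduction by a fixed factor. It does not identify the asymptotic rate, and on some systems the method stops after finitely many steps. We have also not proved that $\lambda>1$ gives a better rate than $\lambda=1$, as the experiments of \cite{dhn} suggest for some classes of systems. Finally, we do not know whether the product $mH_\infty^2$ in the bound for the reflection method can be replaced by $m+H_\infty^2$.

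\end{document}
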